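\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sle}{\mathfrak{sl}_{\mathrm e}}
\newcommand{\slt}{\mathfrak{sl}_{\mathrm t}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Baire}{{}^\omega\omega}
\newcommand{\Cantor}{{}^\omega2}
\newcommand{\Sl}{\mathcal S}
\newcommand{\pts}{\mathcal P}
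\newcommand{\Por}{\mathbb P}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Jd}{J^{\mathrm d}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\nonm}{\mathtt{non}(\mathcal M)}
\newcommand{\covm}{\mathtt{cov}(\mathcal M)}
\newcommand{\cofn}{\mathtt{cof}(\mathcal N)}
\newcommand{\sm}{\smallsetminus}

\title{Slalom numbers along a chain of Cohen reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cardona, Gavalov\'a, Mej\'ia, Repick\'y and
\v Supina on the values of slalom numbers in the Cohen model. One Cohen real can realize
continuum many types simultaneously, and this reduces the construction of the ideals to a
single recursion in the final model, without names or book-keeping. The same argument
removes two hypotheses from their general iteration theorem. We also observe that the
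cardinal arithmetic assumed in the Cohen model is necessary.
\end{abstract}

\section{Introduction}

Slaloms entered the study of the continuum through Bartoszy\'nski's combinatorial
descriptions of measure and category~\cite{Ba87}. When ``for all but finitely many $n$''
is replaced by ``outside a set in the ideal $J$'', the resulting cardinals depend strongly
on~$J$. Cardona, Gavalov\'a, Mej\'ia, Repick\'y and \v Supina~\cite{CGMRS} studied them
under the name \emph{slalom numbers}. After four groups of ZFC results, their paper
culminates in a consistency theorem, Theorem~E, which separates these cardinals in the
Cohen model. We take it as their main theorem and reprove it in full, together with the
iteration theorem behind it. No result of~\cite{CGMRS} is used.

\subsection*{Instances of slalom numbers}

Ideals on $\omega$ are proper and contain the finite sets. We write $\Jd$ for the dual
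filter of $J$, and $J^+=\pts(\omega)\sm J$. A \emph{slalom} is a sequence of sets indexed
by~$\omega$. For $h\in\Baire$ put $\Sl(h)=\prod_n[\omega]^{\le h(n)}$. A family
$S\subseteq{}^\omega\pts(\omega)$ has \emph{property~$\star$} if, for each $n$, every union
of finitely many of the sets $s(n)$, $s\in S$, is co-infinite.

Let $\|x\in s\|=\{n:x(n)\in s(n)\}$. For $A\subseteq\pts(\omega)$, say that $s$
\emph{$A$-captures}~$x$ if $\|x\in s\|\in A$, and that $S$ is \emph{$A$-dominating} if each
$x\in\Baire$ is $A$-captured by some member of~$S$. With $\min\emptyset=\infty$, define
\begin{align*}
\dd_A(h)&=\min\{|S|:S\subseteq\Sl(h)\text{ is $A$-dominating}\},\\
\dd_A(\star)&=\min\{|S|:S\text{ has property $\star$ and is $A$-dominating}\},\\
\bb_A(h)&=\min\{|F|:F\subseteq\Baire\text{ and no $s\in\Sl(h)$ $A$-captures every member of }F\}.
\end{align*}
In the notation of~\cite{CGMRS},
\[
\slt(\cdot,J)=\dd_{\Jd}(\cdot),\qquad \sle(\cdot,J)=\dd_{J^+}(\cdot),\qquad
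\slt^\perp(h,J)=\bb_{\Jd}(h),\qquad \sle^\perp(h,J)=\bb_{J^+}(h).
\]
For an ideal $I$, the numbers $\slt(I,J)$ and $\sle(I,J)$ are obtained by using ${}^\omega I$
in place of $\Sl(h)$. The bounding and dominating numbers modulo $J$ are
$\bb_J=\sle(\Fin,J)$ and $\dd_J=\slt(\Fin,J)$. The function $h$ is \emph{$J$-unbounded} if
$\{n:h(n)\ge k\}\in J^+$ for all $k$, and $\lim^Jh=\infty$ means that all these sets are
in~$\Jd$.

\subsection*{Consistency results}

\begin{teorema}[{\cite[Thm.~E]{CGMRS}}]\label{thmA}
Add $\lambda$ Cohen reals to a model $V$ in which $\lambda=\lambda^{\aleph_0}$ is infinite.
The extension satisfies the following.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\kappa$ is uncountable and regular, and $\lambda^{<\kappa}=\lambda$ in $V$, then
there is a maximal ideal $J$ such that, for every $J$-unbounded $h$,
\[\sle(\star,J)=\slt^\perp(h,J)=\slt(h,J)=\kappa.\]
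\item If $\aleph_1\le\kappa_1\le\kappa_2$ are regular, and $\lambda^{<\kappa_2}=\lambda$
in $V$, then there is an ideal $J$ such that, whenever $\lim^Jh=\infty$,
\[
\sle(\star,J)=\slt^\perp(h,J)=\sle(h,J)=\kappa_1,\qquad
\slt(\star,J)=\sle^\perp(h,J)=\slt(h,J)=\kappa_2.
\]
For every ideal $I$, the columns of Figure~\ref{fig} then have the values
$\aleph_1,\kappa_1,\kappa_2,\lambda$, so they can be pairwise different.
\end{enumerate}
\end{teorema}

\begin{figure}[ht]
\[
\begin{array}{c|c|c|c}
\nonm&\sle(h,J)&\slt(h,J)&\cofn\\
\bb&\bb_J&\dd_J&\dd\\
\sle(I,\Fin)&\sle(I,J)&\slt(I,J)&\slt(I,\Fin)\\
\pp&\sle(\star,J)&\slt(\star,J)&\covm
\end{array}
\]
\caption{The four columns of slalom numbers.}\label{fig}
\end{figure}

\subsection*{General framework}

A \emph{Cohen chain of length $\kappa$} is an increasing sequence
$\langle M_\alpha:\alpha<\kappa\rangle$ of transitive models of ZFC without Power Set such
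that every real belongs to some $M_\alpha$, and each $M_{\alpha+1}$ contains a Cohen real
over~$M_\alpha$. Theorem~\ref{thmA} is derived from a theorem of ZFC.

\begin{teorema}\label{thmB}
Let $\langle M_\alpha:\alpha<\kappa\rangle$ be a Cohen chain of uncountable regular length,
and let $\theta\le\kappa$ be a cardinal with $\cc^{<\theta}=\cc$ (for example,
$\theta=\aleph_1$). Every ideal generated by sets from $M_0$ extends to a maximal ideal $J$
such that, for every $J$-unbounded $h$,
\[\theta\le\sle(\star,J)\le\slt^\perp(h,J)=\slt(h,J)=\kappa.\]
\end{teorema}

The proof in~\cite{CGMRS} has separate genericity lemmas for capturing reals and for evading
slaloms (Lemmas~7.3 and~7.4 there). It interleaves them in a recursion on names, through
$\kappa$ blocks of $\lambda$ steps governed by a book-keeping function, and then proves that
the ideal is maximal (Theorem~7.5). Part~(b) also draws on their calculus of disjoint sums
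(Corollary~5.6 and Theorem~5.8).

Here capturing and evading are instances of one task, that of realizing a type. The tasks are
labelled by reals $r\in\Cantor$, and one Cohen real $c$ on the binary tree serves all of
them: task $r$ receives the function $n\mapsto c(r\res n)$. At each stage we attend to every
task whose label has appeared, so nothing has to be scheduled. What remains is one density
argument and one recursion of length~$\kappa$.

The ingredients have a history. Building ultrafilters along Cohen extensions in order to
control ultrapowers goes back to Roitman~\cite{Ro82} and Canjar~\cite{Can88}, and this is
also the plan of~\cite{CGMRS}. Realizing types generically is the method behind the
saturated ultrapowers of Ellentuck and Rucker~\cite{ER72} and of Fremlin and
Nyikos~\cite{FN89}. Goto~\cite{Go21} realizes one type at a time by Cohen forcing, and also
writes localization as a type. Reading a function along the branches of a tree is the usual
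way to get many Cohen reals from one; its role here resembles that of independent functions
in Kunen's construction of good ultrafilters~\cite{Ku72}. The idea of obtaining~(b) from a
sum of two maximal ideals is taken from~\cite{CGMRS}.

\section{Preliminaries}

We fix some conventions.
\begin{enumerate}[label=(T\arabic*)]
\item $\HF$ is the countable set of hereditarily finite sets. It includes both $\omega$ and
$[\omega]^{<\omega}$. From now on slaloms are functions $\omega\to\pts(\HF)$. These, and the
functions $\omega\to\HF$, count as reals.
\item Cohen forcing is identified with the poset of finite partial functions from
${}^{<\omega}2$ to~$\HF$. Thus a Cohen real is a function $c\colon{}^{<\omega}2\to\HF$.
\item Only the reals of the models in a Cohen chain matter. An inner model $W$ occurring in
such a chain may be read as the set $H(\omega_1)^W$.
\item If $J$ is maximal, then $U=\Jd=J^+$ is a free ultrafilter. In this case the subscripts
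$\mathrm t$ and $\mathrm e$ give the same numbers, and $h$ is $J$-unbounded iff
$\lim^Jh=\infty$.
\end{enumerate}

\begin{lemma}\label{basic}
For every ideal $J$ and every $h\in\Baire$,
\[
\max\{\sle(\star,J),\slt^\perp(h,J)\}\le\sle(h,J)\quad\text{and}\quad
\max\{\slt(\star,J),\sle^\perp(h,J)\}\le\slt(h,J).
\]
\end{lemma}

\begin{proof}
Let $(A,B)$ be $(J^+,\Jd)$ or $(\Jd,J^+)$, and let $S\subseteq\Sl(h)$ be $A$-dominating.
Since $S$ has property~$\star$, we have $\dd_A(\star)\le|S|$. For $s\in\Sl(h)$, let $x_s(n)$
be the least number above all members of~$s(n)$. Given $t\in\Sl(h)$, take $s\in S$ with
$\|x_t\in s\|\in A$. On this set $x_t<x_s$, whereas $x_s<x_t$ on $\|x_s\in t\|$. Every member
of $A$ meets every member of $B$, so $\|x_s\in t\|\notin B$. Thus $\{x_s:s\in S\}$ shows that
$\bb_B(h)\le|S|$.
\end{proof}

\section{Effect of Cohen reals}

\begin{lemma}\label{dense}
Let $c$ be Cohen over $M$. Suppose that $M$ contains distinct reals $r_i\in\Cantor$ and
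slaloms $s_i$ $(i<k)$, and an infinite $a\subseteq\omega$ such that $s_i(n)\ne\emptyset$ for
all $n\in a$ and $i<k$. Then infinitely many $n\in a$ satisfy $c(r_i\res n)\in s_i(n)$ for
all $i<k$.
\end{lemma}

\begin{proof}
Given a condition $p$ and $m<\omega$, take $n\in a\sm m$ so large that the nodes $r_i\res n$
are distinct and outside the domain of~$p$. Extend $p$ by sending each $r_i\res n$ into
$s_i(n)$. Hence the conditions that provide a suitable $n\ge m$ form a dense set, and this
set belongs to~$M$.
\end{proof}

\begin{definition}
For a finite non-empty set $Q$ of slaloms, let
$a_Q=\{n:\bigcap_{s\in Q}s(n)\ne\emptyset\}$. Given $U\subseteq\pts(\omega)$, a family $P$ of
slaloms is \emph{$U$-centered} if $a_Q\in U$ for all finite non-empty $Q\subseteq P$.
\end{definition}

For an ultrafilter $U$, this says that $P$ is a finitely satisfiable type in the ultrapower.
In the next theorem the families $P_r$ are arbitrary, and need not belong to any of the
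models.

\begin{theorem}\label{realize}
Let $\langle M_\alpha:\alpha<\kappa\rangle$ be a Cohen chain, let $J_0$ be an ideal generated
by sets from $M_0$, and let $P_r$ $(r\in\Cantor)$ be families of slaloms. There are an
ultrafilter $U\supseteq J_0^{\mathrm d}$ and functions $y_{\alpha,r}\colon\omega\to\HF$ such
that, whenever $P_r$ is $U$-centered and $s\in P_r$,
\[\|y_{\alpha,r}\in s\|\in U\quad\text{for all sufficiently large }\alpha<\kappa.\]
\end{theorem}

\begin{proof}
Choose $c_\alpha\in M_{\alpha+1}$ Cohen over $M_\alpha$, and put
\[y_{\alpha,r}(n)=c_\alpha(r\res n).\]
We construct an increasing sequence $\langle U_\alpha:\alpha<\kappa\rangle$, where $U_\alpha$
is an ultrafilter of the Boolean algebra $\pts(\omega)\cap M_\alpha$ consisting of infinite
sets. We do not require that $U_\alpha\in M_\alpha$. Let $U_0$ extend
$J_0^{\mathrm d}\cap M_0$, and at a limit stage extend the union of the earlier ultrafilters.

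Given $U_\alpha$, call $r$ \emph{active} if $r\in M_\alpha$ and $P_r\cap M_\alpha$ is
$U_\alpha$-centered. Let
\[
R_\alpha=\bigl\{\|y_{\alpha,r}\in s\|:r\text{ is active and }s\in P_r\cap M_\alpha\bigr\}
\subseteq M_{\alpha+1}.
\]
We check that finite intersections of members of $U_\alpha\cup R_\alpha$ are infinite.
Finitely many members of $R_\alpha$ come from distinct active reals $r_i$ and finite
non-empty sets $Q_i\subseteq P_{r_i}\cap M_\alpha$ $(i<k)$. For $a\in U_\alpha$, the set
$a\cap\bigcap_{i<k}a_{Q_i}$ is in $U_\alpha$, so it is infinite. Lemma~\ref{dense}, applied
to this set and to the slaloms $s_i(n)=\bigcap_{s\in Q_i}s(n)$, gives infinitely many
$n\in a$ lying in all the chosen members of~$R_\alpha$. We may therefore take
$U_{\alpha+1}\supseteq U_\alpha\cup R_\alpha$.

Every real lies in some $M_\alpha$, so $U=\bigcup_\alpha U_\alpha$ is a free ultrafilter on
$\omega$. It extends $J_0^{\mathrm d}$, and $U\cap M_\alpha=U_\alpha$. If $P_r$ is
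$U$-centered, then $r$ is active at every stage $\alpha$ with $r\in M_\alpha$. Hence, for
$s\in P_r$, we have $\|y_{\alpha,r}\in s\|\in R_\alpha\subseteq U$ as soon as
$r,s\in M_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Consider the following families of slaloms.
\begin{enumerate}[label=(\roman*)]
\item For each $h\in\Baire$, the family $L_h=\{\sigma_{h,x}:x\in\Baire\}$, where
$\sigma_{h,x}(n)=\{w\in[\omega]^{\le h(n)}:x(n)\in w\}$.
\item For each $S$ with property~$\star$ and $|S|<\theta$, the family
$E_S=\{\langle\omega\sm s(n):n<\omega\rangle:s\in S\}$.
\end{enumerate}
Since $\cc^{<\theta}=\cc$, we can list them all as $\langle P_r:r\in\Cantor\rangle$. Apply
Theorem~\ref{realize} to this list and the given ideal, and let $J=\pts(\omega)\sm U$.

Let $h$ be $J$-unbounded, and say $L_h=P_r$. If $h(n)\ge k$, then $\{x_i(n):i<k\}$ belongs to
$\bigcap_{i<k}\sigma_{h,x_i}(n)$, so $L_h$ is $U$-centered. Define $t_\alpha\in\Sl(h)$ by
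$t_\alpha(n)=y_{\alpha,r}(n)$ if this value is in $[\omega]^{\le h(n)}$, and
$t_\alpha(n)=\emptyset$ otherwise. Then $\|x\in t_\alpha\|=\|y_{\alpha,r}\in\sigma_{h,x}\|$.
So each $x\in\Baire$ is $U$-captured by $t_\alpha$ for all sufficiently large~$\alpha$. As
$\kappa$ is regular,
\[\slt(h,J)\le\kappa\le\slt^\perp(h,J).\]

Now let $S$ be as in~(ii), and say $E_S=P_r$. By property~$\star$, $E_S$ is $U$-centered.
Since $|S|<\kappa$, there is one $\alpha$ such that, for every $s\in S$, we have
$y_{\alpha,r}(n)\in\omega\sm s(n)$ for $U$-almost all~$n$. Replacing by $0$ the values of
$y_{\alpha,r}$ outside $\omega$, we get a member of $\Baire$ that no $s\in S$ $U$-captures.
Hence $\theta\le\sle(\star,J)$.

Finally, Lemma~\ref{basic} and (T4) give
$\max\{\sle(\star,J),\slt^\perp(h,J)\}\le\slt(h,J)$, which completes the proof.
\end{proof}

\section{Disjoint sum of ideals}

\begin{lemma}\label{sum}
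Let $U_1\ne U_2$ be free ultrafilters, and let $J$ be the ideal
$\pts(\omega)\sm(U_1\cup U_2)$. For every $h\in\Baire$,
\begin{align*}
\sle(h,J)&\le\dd_{U_1}(h), & \slt(h,J)&\le\dd_{U_1}(h)\cdot\dd_{U_2}(h),\\
\sle^\perp(h,J)&\ge\bb_{U_2}(h), & \slt^\perp(h,J)&\ge\min\{\bb_{U_1}(h),\bb_{U_2}(h)\},\\
\slt(\star,J)&\ge\dd_{U_2}(\star), & \sle(\star,J)&\ge\min\{\dd_{U_1}(\star),\dd_{U_2}(\star)\}.
\end{align*}
\end{lemma}

\begin{proof}
We have $\Jd=U_1\cap U_2$ and $J^+=U_1\cup U_2$. The left column follows from
$\Jd\subseteq U_i\subseteq J^+$. For the right column, fix $a\in U_1\sm U_2$, and let
$f_1\oplus f_2$ agree with $f_1$ on $a$ and with $f_2$ on $\omega\sm a$. It equals $f_i$ on a
set in~$U_i$.

If $s_i\in\Sl(h)$ $U_i$-captures $x$ for $i=1,2$, then $s_1\oplus s_2\in\Sl(h)$
$\Jd$-captures~$x$. This gives the first two inequalities. If no member of $S$ $U_i$-captures
$x_i$, for $i=1,2$, then no member of $S$ $J^+$-captures $x_1\oplus x_2$. This gives the
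third.
\end{proof}

\section{Consistency results}

We use the chain condition, the product lemma and the counting of nice names as
in~\cite[Ch.~VII--VIII]{Ku80}.

\subsection{The Cohen model}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(a): The hypothesis implies $\kappa\le\lambda$. Let $\langle g_\xi:\xi<\lambda\rangle$ be the
added Cohen reals, and for $\alpha<\kappa$ put
\[M_\alpha=V[\langle g_\xi:\xi<\alpha\text{ or }\kappa\le\xi<\lambda\rangle].\]
The real $g_\alpha\in M_{\alpha+1}$ is Cohen over $M_\alpha$. By the ccc, $\kappa$ stays
regular and each real depends on countably many coordinates. So this is a Cohen chain. For
infinite $\mu<\kappa$ there are at most $(\lambda^{\aleph_0})^\mu=\lambda$ nice names for
subsets of~$\mu$. Thus $\cc^\mu=2^\mu\le\lambda\le\cc$ in the extension. Apply
Theorem~\ref{thmB} with $\theta=\kappa$.

(b): If $\kappa_1=\kappa_2$, use (a) and (T4). Otherwise, (a) gives ultrafilters $U_1,U_2$
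with
\[\dd_{U_i}(\star)=\bb_{U_i}(h)=\dd_{U_i}(h)=\kappa_i\]
whenever $\{n:h(n)\ge k\}\in U_i$ for all~$k$. Taking $h(n)=n$ shows that $U_1\ne U_2$. Let
$J$ be as in Lemma~\ref{sum}. If $\lim^Jh=\infty$, the displayed equalities hold for both
$i$, and Lemmas~\ref{sum} and~\ref{basic} give
\[
\kappa_1\le\sle(\star,J),\ \slt^\perp(h,J)\le\sle(h,J)\le\kappa_1,\qquad
\kappa_2\le\slt(\star,J),\ \sle^\perp(h,J)\le\slt(h,J)\le\kappa_2.
\]

It remains to read off Figure~\ref{fig}. We have
$\Sl(h)\subseteq{}^\omega\Fin\subseteq{}^\omega I$, and all subsets of ${}^\omega I$ have
property~$\star$. So the two middle columns increase upwards, and they equal $\kappa_1$
and~$\kappa_2$. For the outer ones, recall from~\cite{Bl10} that
$\aleph_1\le\pp\le\bb\le\nonm$ and $\covm\le\dd\le\cofn\le\cc$ in ZFC, and that
$\nonm=\aleph_1$ and $\covm=\cc=\lambda$ in this model. A diagonal argument gives
$\aleph_1\le\sle(I,\Fin)\le\bb$. Also $\covm\le\slt(I,\Fin)\le\dd$, because a slalom in
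${}^\omega I$ $\Fin^{\mathrm d}$-captures only a meager set of reals. Over GCH, the choice
$(\kappa_1,\kappa_2,\lambda)=(\aleph_2,\aleph_3,\aleph_4)$ makes the four values different.
\end{proof}

If one only assumes $\kappa\le\lambda$ in (a), or $\kappa_2\le\lambda$ in (b), the same proof
with $\theta=\aleph_1$ gives all the equalities displayed in Theorem~\ref{thmA} that do not
involve~$\star$. This is the additional clause of~\cite[Thm.~7.7]{CGMRS}.

\subsection{Other iterations}

\begin{corollary}\label{iter}
Let $\kappa=\mathrm{cf}(\pi)>\omega$, and let $\langle\Por_\xi:\xi\le\pi\rangle$ be a chain
of complete subposets, with corresponding extensions $V_\xi$. Assume that
$\Por_\pi=\bigcup_{\xi<\pi}\Por_\xi$ is $\kappa$-cc and that each $\Por_{\xi+1}$ adds a Cohen
real over~$V_\xi$. In $V_\pi$, let $J_0$ be an ideal generated by sets from $V$, let $h_0$ be
$J_0$-unbounded, and let $\theta\le\kappa$ satisfy $\cc^{<\theta}=\cc$. Then some maximal
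ideal $J\supseteq J_0$ satisfies the conclusion of Theorem~\ref{thmB}, and $h_0$ is
$J$-unbounded.
\end{corollary}

\begin{proof}
By the $\kappa$-cc, $\kappa$ stays regular, and a nice name for a real involves fewer than
$\kappa$ conditions. So every real lies in some $V_\xi$ with $\xi<\pi$. Take an increasing
cofinal sequence $\langle\xi_\alpha:\alpha<\kappa\rangle$ in $\pi$ with $h_0\in V_{\xi_0}$.
Apply Theorem~\ref{thmB} to $M_\alpha=V_{\xi_\alpha}$ and to the ideal generated by $J_0$ and
the sets $\{n:h_0(n)<k\}$, $k<\omega$. This ideal is proper because $h_0$ is $J_0$-unbounded.
\end{proof}

This yields the conclusions of~\cite[Thm.~7.5]{CGMRS} without the assumptions, made in parts
(b)--(d) there, that $|\pi|$ divides $\pi$ and that $\cc=|\pi|$ is forced. The bound
$\kappa\le\pp_{\mathrm K}(\star,J)$ in their part~(d) is included:
$\pp_{\mathrm K}(\star,J)$ is defined like $\sle(\star,J)$ but with constant slaloms only, so
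it is at least as large. On the hypothesis $\cc^{<\theta}=\cc$, see Remark~\ref{arith}.

\section{Discussions and open problems}

The cardinal arithmetic in Theorems~\ref{thmA} and~\ref{thmB} cannot be weakened. The reason
is the familiar counting argument by which saturated ultrapowers require $2^{<\cc}=\cc$,
see~\cite{FN89,Go21}.

\begin{prop}\label{sharp}
If $J$ is an ideal and $\aleph_0\le\mu<\sle(\star,J)$, then $2^\mu=\cc$. Consequently, in the
model of Theorem~\ref{thmA}, an uncountable regular $\kappa$ has the form $\sle(\star,J)$ if
and only if $\lambda^{<\kappa}=\lambda$ in~$V$.
\end{prop}

\begin{proof}
Singleton-valued slaloms show that $\sle(\star,J)\le\cc$. So there is an independent family
$\{X_\xi:\xi<\mu\}$ of subsets of~$\omega$. Write $X^1_\xi=X_\xi$ and
$X^0_\xi=\omega\sm X_\xi$. For $f\in{}^\mu2$, the constant slaloms with values
$X_\xi^{f(\xi)}$ form a family with property~$\star$. Hence there is $x_f\in\Baire$ with
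$x_f^{-1}[X_\xi^{f(\xi)}]\in J$ for all~$\xi$. Since $\omega\notin J$, the map $f\mapsto x_f$
is injective, so $2^\mu\le\cc$.

In the Cohen model, $\sle(\star,J)=\kappa$ therefore gives $\lambda^{<\kappa}=\lambda$ in the
extension, and hence in~$V$. The converse is Theorem~\ref{thmA}(a).
\end{proof}

\begin{remark}\label{arith}
Parts (c) and (d) of~\cite[Thm.~7.5]{CGMRS} assume $\lambda^{<\theta}=\lambda$, where
$\lambda=|\pi|$ is the value of the continuum. We read this in the final extension, which is
what the enumeration of names in their proof requires. For ccc posets of size at most
$\lambda$ it follows from the same equation in~$V$, but in general that equation is not
enough. Over GCH, let $\Por_\xi$ $(\xi\le\omega_2)$ be the product of the countable-support
forcing adding $\aleph_3$ Cohen subsets of $\omega_1$ with the forcing adding $\xi$ Cohen
reals. Then $\Por_{\omega_2}$ is $\aleph_2$-cc and forces $\cc=\aleph_2<2^{\aleph_1}$. By
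Proposition~\ref{sharp}, it forces $\sle(\star,J)\le\aleph_1$ for all $J$, although
$\aleph_2^{<\aleph_2}=\aleph_2$ in~$V$.
\end{remark}

In the proof of Theorem~\ref{thmB} one may list all families of fewer than $\theta$ slaloms,
instead of only the families~$E_S$. By \L o\'s's theorem, every $U$-ultraproduct of countable
structures in a countable language is then $\theta$-saturated, provided that $\theta$ is
uncountable.

We do not know whether the chain can be replaced by inequalities between cardinal
characteristics.

\begin{question}
Let $\kappa$ be regular, with $\nonm\le\kappa\le\covm$ and $\cc^{<\kappa}=\cc$. Is there a
maximal ideal $J$ such that $\sle(\star,J)=\slt^\perp(h,J)=\slt(h,J)=\kappa$ for every
$J$-unbounded~$h$?
\end{question}

\end{document}
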